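\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\phi}{\varphi}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Lang}{\mathcal{L}}
\newcommand{\Log}{\mathrm{Log}}
\newcommand{\fval}[1]{\llbracket #1\rrbracket}
\newcommand{\Boxc}{{\boxdot}}
\newcommand{\Cl}{\mathsf{C}}
\newcommand{\hg}{\widehat\gamma}
\newcommand{\bd}{{\bar d}}
\newcommand{\co}{\mathsf{o}}
\newcommand{\lo}{\mathsf{l}}
\newcommand{\hi}{\mathsf{h}}
\newcommand{\fr}{\mathsf{f}}
\newcommand{\inn}{\mathsf{in}}
\newcommand{\st}{\mathsf{st}}
\newcommand{\mm}{\mathsf{m}}
\newcommand{\jj}{\mathsf{j}}
\newcommand{\rt}{\mathsf{root}}
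\newcommand{\hd}{{\rhd}}
\newcommand{\tl}{{\lhd}}
\newcommand{\Step}[1]{\medskip\noindent\textbf{#1}}

\title{The Logic of Path-Reachability in the Euclidean Plane\\ is $\Pi^2_1$-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The path-reachability modality $\gamma$ has decidable, finitely axiomatized logics over polyhedra and over metric spaces, and it has been an open problem to axiomatize its logic over the Euclidean plane. We show that this cannot be done: in the language with $\gamma$ and the interior modality, the logic of the plane is $\Pi^2_1$-complete. Hence it is not even definable in second-order arithmetic, and there is a formula that is valid in the plane exactly when the continuum hypothesis fails. In the language with the Cantor derivative, we also show that the logic of $\R^n$ is $\Pi^1_1$-hard for every $n\geq 2$, while the logic of $\R$ is decidable. The proof for the plane uses separability to force a rectangle crossed by two families of leaves, which then carry arbitrary subsets of the Cantor space.
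\end{abstract}

\section{Introduction}

The Euclidean plane is a well-behaved model for the basic topological modalities. When the box denotes interior, its logic is $\mathbf{S4}$~\cite{MT44}. One still obtains a decidable, finitely axiomatizable logic after adding the universal modality~\cite{Sh99}, after passing to the Cantor derivative~\cite{Sh90}, or after restricting valuations to polygons~\cite{GGJKM18}.

The path-reachability modality comes from spatial model checking~\cite{BCGGLM22}: $\gamma(\phi,\psi)$ holds at $x$ when some path starts at $x$, runs through $\phi$, and ends in $\psi$. Bezhanishvili et al.~\cite{BBCFG24} axiomatized its logics over polyhedra and over Alexandroff spaces. Gagarin and Fern\'andez-Duque~\cite{GF26} did the same for metric spaces, both with the interior modality and with the Cantor derivative. All these logics are decidable. Both papers raise the problem of axiomatizing the logic of the Euclidean plane.

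In this paper, we solve that problem in the negative and determine the exact complexity of the logic. Already in the language with $\gamma$ and interior, the set of formulas valid in $\R^2$ is $\Pi^2_1$-complete (Theorem~\ref{T:plane}). Thus validity in the plane is as hard as its definition, which quantifies over arbitrary sets of points, allows. In the language with the derivative we settle axiomatizability in all dimensions: the logic of $\R^n$ is recursively axiomatizable only for $n=1$ (Theorem~\ref{T:dimensions}).

The closest earlier result is due to Kontchakov, Nenov, Pratt-Hartmann and Zakharyaschev~\cite{KNPZ13}, who proved that satisfiability is r.e.-hard for languages with a connectedness predicate over the regular closed subsets of the plane. We borrow from them the idea of spelling words by sequences of cyclically colored regions. Their constructions assert that certain regions have a single component, and $\gamma$ cannot say this; for instance, truth is preserved when a model is pulled back along the complex map $z\mapsto z^2$. We obtain rigidity from cardinality instead, in the spirit of Moore's theorem on triods~\cite{Moore28}. A formula forces uncountably many paths, two of which must be uniformly close, and these two enclose a rectangle. Inside the rectangle, countably many strips carry finite words, and the limits of these strips carry infinite words together with arbitrary labels.

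Section~\ref{S:problem} presents the problem that we encode. Sections~\ref{S:rectangle}--\ref{S:limits} contain the reduction for the plane, and Section~\ref{S:dimensions} treats the other dimensions.

\section{Preliminaries}

This section fixes notation and lists the standard facts on which we rely.

\textbf{Topology.}
A \emph{path} is a continuous map from $[0,1]$, and an \emph{arc} is the image of an injective path. The image of a path in $\R^n$ with distinct ends contains an arc with the same ends. A \emph{disc} is a Jordan curve in $\R^2$ together with its inside. A \emph{crosscut} of a disc $D$ is an arc in $D$ that meets $\partial D$ exactly in its two ends. We use the Jordan--Schoenflies theorem and two of its consequences (see~\cite{Moise}):
\begin{itemize}
\item A crosscut $k$ divides $D$ into two discs. The set $D\setminus k$ has two components, both open in $D$, and each contains one component of $\partial D\setminus k$.
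\item Every arc is mapped onto a segment by a homeomorphism of $\R^2$. Hence every neighborhood of an arc contains an open neighborhood $N$ of that arc such that each Jordan curve in $N$ has its inside in $N$.
\end{itemize}

\textbf{Complexity.}
A \emph{$\Sigma^2_1$ formula} has the form $\exists\mathcal X\,\Theta$, where $\mathcal X$ ranges over subsets of $\mathcal P(\omega)$ and $\Theta$ is a formula of second-order arithmetic that may mention $\mathcal X$. A set of numbers is $\Sigma^2_1$ if such a formula defines it, and $\Pi^2_1$ if its complement is $\Sigma^2_1$. Hardness refers to computable many-one reductions. Every analytical set is $\Pi^2_1$ and the analytical hierarchy is strict, so no $\Pi^2_1$-hard set is analytical.

\textbf{Language and semantics.}
We follow~\cite{GF26}. Formulas of $\Lang$ are built from variables and $\bot$ by $\to$, $\Box$ and $\gamma$. A model on a space $X$ assigns an arbitrary set $\fval p\subseteq X$ to each variable. The Boolean connectives are classical, and:
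\begin{itemize}
\item $x\in\fval{\Box\phi}$ iff $U\setminus\{x\}\subseteq\fval\phi$ for some open $U\ni x$;
\item $x\in\fval{\gamma(\phi,\psi)}$ iff some path $\pi$ has $\pi(0)=x$, $\pi[(0,1)]\subseteq\fval\phi$ and $\pi(1)\in\fval\psi$.
\end{itemize}
When a model is fixed, we identify $\phi$ with $\fval\phi$ and speak of $\phi$-points and of paths in $\phi$.

\textbf{Abbreviations.}
The formulas $\Boxc\phi:=\phi\wedge\Box\phi$ and $\Cl\phi:=\neg\Boxc\neg\phi$ denote the interior and the closure of $\phi$. The formula $\hg(\phi,\psi):=\phi\wedge\gamma(\phi,\phi\wedge\psi)$ says that some path lying entirely in $\phi$ leads to $\psi$. In $\R^n$, the formula $\forall\phi:=\neg\gamma(\top,\neg\phi)$ says that $\phi$ holds everywhere. The sublanguage $\Lang_c$ uses $\Box$ only within $\Boxc$. We write $\Log(X)$ and $\Log_c(X)$ for the sets of formulas of $\Lang$ and $\Lang_c$ that are true at all points of all models on $X$.

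\section{Letterwise Relations}\label{S:problem}

In this section, we restate $\Sigma^2_1$ truth as a modal problem about infinite words.

\begin{definition}
Let $\Sigma$ be a finite nonempty alphabet. For $\rho\subseteq\Sigma\times\Sigma$, let $\rho^*$ relate two finite words of equal length whose letters are $\rho$-related at every position, and define $\rho^\omega$ on $\Sigma^\omega$ in the same way. \emph{$\Sigma$-formulas} are built from variables and $\bot$ by $\to$ and modalities $\langle\rho\rangle$. They are evaluated on $\Sigma^\omega$, where $\langle\rho\rangle$ is the diamond of $\rho^\omega$. A $\Sigma$-formula is \emph{solvable} if some valuation makes it true at every point of $\Sigma^\omega$.
\end{definition}

\begin{lemma}\label{L:solvable}
From a $\Sigma^2_1$ sentence one can compute an alphabet $\Sigma$ and a $\Sigma$-formula $\theta$ that is solvable iff the sentence is true.
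\end{lemma}
\begin{proof}
Let the sentence be $\exists\mathcal X\,\Theta$. The elements of $\langle\mathcal P(\omega),\subseteq\rangle$ represent all sets of its atoms. Using additional relation symbols for zero, successor, addition, multiplication and $\mathcal X$, write a first-order sentence $\chi$ saying that the atoms form a model of the second-order Peano axioms in which $\Theta$ holds. Induction then ranges over all sets of atoms, so the model is standard. Hence $\exists\mathcal X\,\Theta$ is true iff $\chi$ holds in some expansion of $\langle\mathcal P(\omega),\subseteq\rangle$.

We may assume that $\chi$ has no equality symbol, that its variables are $v_1,\dots,v_k$, and that the additional symbols are $k$-ary. Put $\Sigma:=\{0,1\}^k$ and identify $\Sigma^\omega$ with the set $\mathcal P(\omega)^k$ of assignments. As in cylindric modal logic~\cite{Venema95}, define a translation that commutes with the Boolean connectives by
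\begin{align*}
(v_i\subseteq v_j)^\circ&:=\langle\rho\rangle\top, &\rho&=\{\langle a,a\rangle: a_i\leq a_j\};\\
R(v_{i_1},\dots,v_{i_k})^\circ&:=\langle\rho\rangle p_R, &\rho&=\{\langle a,b\rangle: b=\langle a_{i_1},\dots,a_{i_k}\rangle\};\\
(\exists v_i\,\psi)^\circ&:=\langle\rho\rangle\psi^\circ, &\rho&=\{\langle a,b\rangle: a_j=b_j\text{ for all }j\neq i\}.
\end{align*}
Expansions correspond to valuations of the variables $p_R$, and by induction $\psi^\circ$ is true exactly at the assignments satisfying $\psi$. Take $\theta:=\chi^\circ$.
\end{proof}

Fix $\Sigma$ and $\theta$ until the end of Section~\ref{S:limits}. We will list finitely many $\Lang_c$-formulas, called \emph{axioms}, in three groups (R), (W) and (L). One of their variables is $e$, and we put
\[
\phi_\theta:=e\wedge\forall\big(\text{the conjunction of all axioms}\big).
\]
Our goal is to show that $\phi_\theta$ is satisfiable in $\R^2$ iff $\theta$ is solvable. Until Proposition~\ref{P:extract} is proved, we work in an arbitrary model on $\R^2$ in which $\phi_\theta$ holds at some point. Thus $e$ is nonempty and the axioms hold everywhere.

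\section{Forcing a Rectangle}\label{S:rectangle}

In this section, we find a rectangle in the model and show that it is crossed by two linearly ordered families of leaves.

We use a finite set of \emph{colors}. Three of them are $\co$, $\lo$ and $\hi$ (out, low and high). The others are called \emph{inner} and are specified in Section~\ref{S:words}. For each color $c$ and each $d\in\{1,2\}$ there is a variable $c^d$, and we write $\bd:=3-d$. Let $\inn^d$ be the disjunction of the $c^d$ with $c$ inner. With further variables $e'$ and $u$, put
\[
\mm:=\inn^1\wedge\inn^2,\qquad \jj:=\inn^2\wedge\neg\co^1,\qquad
\chi^+:=\co^1\wedge\Boxc\neg\co^2\wedge u,\qquad \chi^-:=\co^1\wedge\Boxc\neg\co^2\wedge\neg u.
\]
The formula $\rt$ is also defined in Section~\ref{S:words}; for now we only need that it implies $\mm$. The first group of axioms is the following, for all $d$ and all colors $c$:
\begin{itemize}
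\item[(R0)] for each $d$, exactly one of the variables $c^d$ holds;
\item[(R1)] $c^d\wedge\inn^\bd\to\hg(c^d\wedge\neg\hi^\bd,\co^\bd)\wedge\hg(c^d\wedge\neg\lo^\bd,\co^\bd)$;
\item[(R2)] $\jj\to\hg(\jj,\rt)$;
\item[(R3)] $\rt\to\hg(\jj\wedge\neg\hi^1,\lo^1)\wedge\hg(\jj\wedge\neg\lo^1,\hi^1)$;
\item[(R4)] $\Cl\mm\to\mm\vee(\co^1\wedge\inn^2)$;
\item[(R5)] $\Cl e\to e\wedge\Cl(e\wedge e')\wedge\Cl(e\wedge\neg e')\wedge\co^1\wedge\Boxc(\inn^2\wedge\Cl\neg\co^1)$;
\item[(R6)] $e\to\gamma(\chi^+,\chi^+\wedge\Boxc\hi^2)\wedge\gamma(\chi^-,\chi^-\wedge\Boxc\lo^2)$;
\item[(R7)] $(\hi^2\to u)\wedge(\lo^2\to\neg u)$.
\end{itemize}

In the intended model (Proposition~\ref{P:model}), the $d$-color of a point depends only on its $d$-th coordinate. From bottom to top, the $2$-colors are $\co$, $\lo$, inner, $\hi$, $\co$. The set $\co^1$ is a Cantor set of vertical lines, and across each of its gaps the $1$-colors are $\lo$, inner, $\hi$. The purpose of the uncountably many vertical lines is to force a closed curve.

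\begin{definition}
A \emph{rectangle} is a disc $Q$ such that:
\begin{itemize}
\item $\partial Q$ consists of four arcs contained, in cyclic order, in $\lo^1$, $\hi^2$, $\hi^1$ and $\lo^2$;
\item $Q$ contains a $\rt$-point, and no point of $\co^d\wedge\inn^\bd$ for $d=1,2$.
\end{itemize}
The arcs in $\lo^d$ and in $\hi^d$ are the \emph{low} and the \emph{high $d$-side}.
\end{definition}

\begin{lemma}\label{L:rectangle}
There is a rectangle.
\end{lemma}
\begin{proof}
\textbf{Two close arcs.}
By (R5), the nonempty set $e$ is closed and has no isolated points, so it is uncountable. For each $e$-point $p$, axiom (R6) gives arcs $\beta_p^+$ and $\beta_p^-$ that start at $p$, otherwise lie in $\chi^+$ and $\chi^-$, and end in $\Boxc\hi^2$ and $\Boxc\lo^2$, respectively. They meet only at $p$, so their union is an arc. By (R5), this arc lies entirely in $\co^1\wedge\Boxc\neg\co^2$. Parametrize it as $\beta_p:[-1,1]\to\R^2$ with $\beta_p(0)=p$.

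The space of continuous maps $[-1,1]\to\R^2$ is separable in the uniform metric. Hence some $\beta_p$ is a uniform limit of other members of this uncountable family. Choose an open neighborhood $N\subseteq\neg\co^2$ of $\beta_p$ that contains the inside of each Jordan curve in $N$. Choose open balls $B^+\subseteq N\cap\hi^2$ and $B^-\subseteq N\cap\lo^2$ around the ends of $\beta_p$. There is $p'\neq p$ such that $\beta_{p'}$ lies in $N$ and has its corresponding ends in $B^+$ and $B^-$.

\Step{A Jordan curve.}
We define an arc $\Gamma^+$ from $p$ to $p'$. If $\beta_p^+$ meets $\beta_{p'}^+$, take $\Gamma^+$ within their union and put $\sigma^+:=\varnothing$. Otherwise, let $\sigma^+\subseteq B^+$ be a segment that joins these two arcs and meets them only at its ends. Let $\Gamma^+$ follow $\beta_p^+$ up to $\sigma^+$, then $\sigma^+$, and then $\beta^+_{p'}$ back to $p'$. Define $\Gamma^-$ and $\sigma^-\subseteq B^-$ likewise.

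By (R7), apart from $p$ and $p'$ the arc $\Gamma^+$ lies in $u$ and $\Gamma^-$ lies in $\neg u$. So $\Gamma:=\Gamma^+\cup\Gamma^-$ is a Jordan curve in $N$. It bounds a disc $D$, and
\[
D\subseteq\neg\co^2,\qquad \Gamma\subseteq\co^1\cup\sigma^+\cup\sigma^-,\qquad \sigma^+\subseteq\hi^2,\qquad\sigma^-\subseteq\lo^2.
\]
In particular, $\Gamma$ has no $\jj$-points.

\Step{Two crosscuts.}
By (R5), the $\jj$-points are dense near $p$, so one of them is inside $\Gamma$. A path in $\jj$ cannot cross $\Gamma$. Thus (R2) gives a $\rt$-point $q$ inside $\Gamma$. By (R3), $q$ is joined inside $\Gamma$ to an $\lo^1$-point $y$ by a path in $\jj\wedge\neg\hi^1$, and to an $\hi^1$-point $y'$ by a path in $\jj\wedge\neg\lo^1$.

By (R1), there are two paths in $\lo^1$ from $y$ to $\co^2$, one avoiding $\lo^2$ and the other avoiding $\hi^2$. Both leave $D$, and they first meet $\Gamma$ in $\sigma^+$ and in $\sigma^-$, respectively. Hence $D$ has a crosscut $\lambda\subseteq\lo^1$ from $\sigma^-$ to $\sigma^+$, which is joined to $y$ by a path in $D\cap\lo^1$. In the same way, $y'$ yields a crosscut $\lambda'\subseteq\hi^1$. Let $Q\subseteq D$ be the disc bounded by $\lambda$, $\lambda'$ and the two subsegments of $\sigma^\pm$ between their ends.

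Within $D$, the point $q$ is joined to $\lambda$ by a path missing $\lambda'$, and to $\lambda'$ by a path missing $\lambda$. So $q\in Q$. These two paths together join $\lambda$ to $\lambda'$ in $D\setminus\co^1$. Suppose $Q$ contained a point of $\co^1\wedge\inn^2$. The two paths in $\co^1$ that (R1) provides from this point would leave $Q$ through $\sigma^+$ and $\sigma^-$. They would thus contain a crosscut of $D$ in $\co^1$ separating $\lambda$ from $\lambda'$, which is impossible. Since $Q$ also misses $\co^2$, it is a rectangle.
\end{proof}

Fix a rectangle $Q$ and put $M:=Q\cap\mm$. This set is compact by (R4). It misses $\partial Q$, so a path in $\mm$ that starts in $M$ stays in $M$. We also have the following, because the path in question ends outside $Q$ and avoids three of the sides:
\begin{itemize}
\item[(E)] a path in $\inn^\bd\wedge\neg\hi^d$ from a point of $Q$ to $\co^d$ meets $\partial Q$, and it first does so on the low $d$-side.
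\end{itemize}
The same holds with low and high interchanged.

\begin{definition}
For an inner color $c$, a \emph{$d$-leaf} of color $c$ is a path component of $Q\cap c^d$ that meets $M$.
\end{definition}

Each point of $M$ lies in exactly one $d$-leaf. A $d$-leaf $A$ misses both $d$-sides, and by (R1) and (E) it meets both $\bd$-sides. So it contains a crosscut $k_A$ of $Q$ joining the two $\bd$-sides. Let $Q_A^-$ and $Q_A^+$ be the components of $Q\setminus k_A$ containing the low and the high $d$-side, respectively. Every other $d$-leaf $B$ lies in one of these components, and we write $B<A$ if $B\subseteq Q_A^-$. This is a linear order, as it is the order in which the crosscuts meet a fixed $\bd$-side. Two distinct $d$-leaves are \emph{neighbors} if no $d$-leaf lies between them.

\begin{lemma}\label{L:leaves}
\textup{(a)} Every $1$-leaf meets every $2$-leaf, and their intersection lies in $M$.

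\textup{(b)} If $A<B<C$, then every path in $Q$ from $A$ to $C$ meets $B$. Moreover, $Q_A^+\cap Q_C^-$ is open in $Q$ and contains $B$, and every $d$-leaf $B'$ that meets this set satisfies $A\leq B'\leq C$.
\end{lemma}
\begin{proof}
A $2$-leaf contains a path joining the two $1$-sides, which meets $k_A$ for each $1$-leaf $A$. This gives (a), and (b) follows from the definition of the order.
\end{proof}

\section{Words on Leaves}\label{S:words}

In this section, we arrange for groups of consecutive leaves to spell all finite words, in lexicographic order.

Put $\Delta:=\Sigma\cup\{\#\}$, ordered linearly with the new letter $\#$ last. Order $\Delta^*$ lexicographically, so that a word precedes its proper extensions. The inner colors are the \emph{free} color $\fr$ and the \emph{stripe colors}. The latter are $\langle\hd,0\rangle$ and the pairs $\langle a,i\rangle$ with $a\in\Delta\cup\{\tl\}$ and $i\in\mathbb Z/3$; we call the two coordinates the \emph{letter} and the \emph{counter}. Let $\st^d$ be the disjunction of the $c^d$ over all stripe colors, and let $\hd^d$ and $\tl^d$ be the disjunctions over those with the indicated letter. A leaf of a stripe color is a \emph{stripe}, and a stripe with letter $\hd$ is a \emph{head}.

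For a stripe color $c=\langle a,i\rangle$, define two disjoint sets of colors:
\begin{itemize}
\item $\mathrm{Next}(c)$ is $\{\fr\}$ if $a=\tl$, and otherwise consists of the stripe colors $\langle b,i+1\rangle$ with $b\neq\hd$;
\item $\mathrm{Prev}(c)$ is $\{\fr\}$ if $a=\hd$, and otherwise consists of the stripe colors $\langle b,i-1\rangle$ with $b\neq\tl$.
\end{itemize}
Put $\tau^d(c,g):=\gamma\big(\mm\wedge c^d,\ \mm\wedge(c^d\vee g^d)\wedge\gamma(\mm\wedge g^d,\top)\big)$. For all $d$ and all stripe colors $c$, we take the axioms:
\begin{itemize}
\item[(W1)] $\mm\wedge c^d\to\bigvee_{g\in\mathrm{Next}(c)}\tau^d(c,g)\wedge\bigvee_{g\in\mathrm{Prev}(c)}\tau^d(c,g)$;
\item[(W2)] $\mm\wedge\st^d\to\hg(\mm\wedge\st^d,\hd^d)\wedge\hg(\mm\wedge\st^d,\tl^d)$.
\end{itemize}

\begin{lemma}\label{L:blocks}
Every stripe $A$, say of color $c$, has exactly two neighbors: $A^+$ with color in $\mathrm{Next}(c)$, and $A^-$ with color in $\mathrm{Prev}(c)$. Moreover, $A$ belongs to a unique finite sequence $A_0,\dots,A_{n+1}$ of stripes with $A_{i+1}=A_i^+$ whose letters form a string $\hd w\tl$ with $w\in\Delta^*$.
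\end{lemma}
\begin{proof}
Suppose $\tau^d(c,g)$ holds at a point of $A\cap M$, where $g\neq c$. The witnessing path stays in $A$ except possibly at its end. If the end has color $g$, it lies in a leaf $B$ of that color. Otherwise the end is in $A$, and a second path passes from it immediately into a leaf $B$ of color $g$. Either way some path in $A\cup B$ joins $A$ to $B$, so these leaves are neighbors by Lemma~\ref{L:leaves}(b). Thus (W1) gives $A^+$ and $A^-$. They are distinct, so they lie on opposite sides of $A$.

If $A^+$ is a stripe, then $A$ is one of its two neighbors, and comparing counters gives $(A^+)^-=A$. Symmetrically, $(A^-)^+=A$ if $A^-$ is a stripe. Define the \emph{run} of $A$ as the set of stripes reachable from $A$ by finitely many steps between neighboring stripes. Within a run, the operation $+$ always points in the same direction. The run stops in that direction exactly at a letter $\tl$, and in the other direction exactly at a letter $\hd$.

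By Lemma~\ref{L:leaves}(b), all points of $M$ close to a point of a stripe $B$ lie in $B^-\cup B\cup B^+$. So along a path in $M\cap\st^d$ the run is locally constant, and hence constant. By (W2), the run of $A$ therefore contains both a $\hd$ and a $\tl$. It is the required sequence.
\end{proof}

We call $A_0$ the \emph{head of} $A$, and say that $A_0$ \emph{carries} $w$. The \emph{suffix} of $A_i$ is the string of letters of $A_i,\dots,A_{n+1}$.

Next we compare the words carried by a $1$-head and a $2$-head. We need the following relations on $\Delta^*$: the singleton $\{\langle\varepsilon,\varepsilon\rangle\}$; the relations $=$, $<$ and $>$; the relation $R_a:=\{\langle w,wa\rangle:w\in\Delta^*\}$ for each $a\in\Delta$; and $\rho^*$, where $\rho$ occurs in $\theta$ or is the identity $\mathrm{id}$ on $\Sigma$. Each of them is recognized by a finite automaton reading $\hd w\tl$ and $\hd v\tl$ in parallel, the shorter string being padded with $\tl$.

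Reverse these automata, determinize them, and take their product. We obtain a finite set $S$, an element $s_0\in S$, a transition function $\delta$, and a set $F_R\subseteq S$ for each relation $R$ on the list, with the following property. For a suffix $\alpha$, let $\alpha_0$ be its first letter and $\alpha'$ the rest, except that $\tl':=\tl$. Define
\[
\mathrm{state}(\tl,\tl):=s_0,\qquad
\mathrm{state}(\alpha,\beta):=\delta(\alpha_0,\beta_0,\mathrm{state}(\alpha',\beta'))\ \text{ otherwise}.
\]
Then $\langle w,v\rangle\in R$ iff $\mathrm{state}(\hd w\tl,\hd v\tl)\in F_R$.

Regard the elements of $S$ as variables, and put
\[
[R]:=\hd^1\wedge\hd^2\wedge\textstyle\bigvee F_R,\qquad \rt:=[\{\langle\varepsilon,\varepsilon\rangle\}].
\]
For a stripe color $c$, let $\mathrm{nx}^d(c)$ be $c^d$ if $c$ has letter $\tl$, and $\bigvee_{g\in\mathrm{Next}(c)}g^d$ otherwise. The remaining axioms of this group are:
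\begin{itemize}
\item[(W3)] exactly one $s\in S$ holds, and $\mm\wedge\tl^1\wedge\tl^2\to s_0$;
\item[(W4)] for $s\in S$ and stripe colors $c,g$ whose letters $a,b$ are not both $\tl$,
\[
c^1\wedge g^2\wedge s\to\gamma\Big(c^1\wedge g^2,\ \mathrm{nx}^1(c)\wedge\mathrm{nx}^2(g)\wedge\textstyle\bigvee\{s':\delta(a,b,s')=s\}\Big);
\]
\item[(W5)] $\mm\wedge\hd^1\to\hg(\mm\wedge\hd^1,[R_a])$ for $a\in\Delta$, and $\mm\wedge\hd^2\to\hg(\mm\wedge\hd^2,[=])$;
\item[(W6)] $[=]\to\hg(\hd^2\wedge\neg\hi^1\wedge\neg[>],\co^1)\wedge\hg(\hd^1\wedge\neg\hi^2\wedge\neg[<],\co^2)$.
\end{itemize}

\begin{lemma}\label{L:words}
\textup{(a)} A point of $M$ satisfies $[R]$ iff it lies in a $1$-head carrying some $w$ and in a $2$-head carrying some $v$, where $\langle w,v\rangle\in R$.

\textup{(b)} For each $d$, every word in $\Delta^*$ is carried by some $d$-head.

\textup{(c)} If $A'<A$ are $d$-heads carrying $w'$ and $w$, then $w'\leq w$.
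\end{lemma}
\begin{proof}
(a) Let a $1$-stripe $A$ and a $2$-stripe $B$ have suffixes $\alpha$ and $\beta$. We show by induction on $|\alpha|+|\beta|$ that all points of $A\cap B$ satisfy $\mathrm{state}(\alpha,\beta)$. If $\alpha=\beta=\tl$, use (W3). Otherwise, consider a point of $A\cap B$ satisfying $s$, and the path given by (W4). The path lies in $M$, and in $A\cap B$ except for its end. So the $1$-leaf of the end is $A$ or a neighbor of $A$. By its color, it is $A$ if $\alpha=\tl$ and $A^+$ otherwise. The same goes for $B$. By induction the end satisfies $s'=\mathrm{state}(\alpha',\beta')$, whence $s=\delta(\alpha_0,\beta_0,s')=\mathrm{state}(\alpha,\beta)$.

(b) The $\rt$-point of $Q$ gives heads of both kinds carrying $\varepsilon$. If a $1$-head carries $w$, then by (W5) and (a) it meets a $2$-head carrying $wa$, which in turn meets a $1$-head carrying $wa$.

(c) Let $d=1$; the other case is symmetric. By (b) and Lemma~\ref{L:leaves}(a), $A$ meets a $2$-head $B$ carrying $w$, and $[=]$ holds on $A\cap B$. By (W6) and (E), some path in $B\setminus[>]$ leads from $A\subseteq Q^+_{A'}$ to the low $1$-side. It meets $A'$, so some point of $A'\cap B$ refutes $[>]$. By (a), $w'\leq w$.
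\end{proof}

\section{Limit Leaves}\label{S:limits}

In this section, we pass from finite to infinite words and complete the reduction.

For each $d$ and $w\in\Delta^*$, choose a $d$-head $H^d_w$ carrying $w$. By Lemma~\ref{L:words}(c), $w<v$ implies $H^d_w<H^d_v$. For $x\in\Sigma^\omega$, write $x|n$ for its prefix of length $n$. The words $x|n$ strictly increase with $n$, and the words $(x|n)\#$ strictly decrease. Define
\[
Z^d_x:=\{p\in M:\text{the $d$-leaf $A$ of $p$ satisfies }H^d_{x|n}<A<H^d_{(x|n)\#}\text{ for all }n\}.
\]
For finite words $w_k$, we write $w_k\to x$ if every prefix of $x$ is a prefix of almost all $w_k$. Finally, put
\[
G_\rho:=\mm\wedge\fr^1\wedge\fr^2\wedge\Cl[\rho^*].
\]

\begin{lemma}\label{L:limits}
Let $x\in\Sigma^\omega$, and let $\rho$ be $\mathrm{id}$ or occur in $\theta$.
\begin{itemize}
\item[\textup{(a)}] Suppose points $p_k\in M$ converge to $p$, and $p_k$ lies in a $d$-head carrying $w_k$. Then $p\in Z^d_x$ iff $w_k\to x$.
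\item[\textup{(b)}] The set $Z^d_x$ is contained in $\fr^d$, and in a single path component of $\neg\st^d$.
\item[\textup{(c)}] If $x\mathrel{\rho^\omega}y$, then $G_\rho\cap Z^1_x\cap Z^2_y\neq\varnothing$.
\item[\textup{(d)}] Every point of $G_\rho\cap Z^1_x$ lies in $Z^2_y$ for some $y$ with $x\mathrel{\rho^\omega}y$.
\end{itemize}
\end{lemma}
\begin{proof}
Write $L_n:=H^d_{x|n}$ and $U_n:=H^d_{(x|n)\#}$.

(a) Suppose $p\in Z^d_x$ and fix $n$. Almost all $p_k$ lie in the open set $Q^+_{L_n}\cap Q^-_{U_n}$. For these, $x|n\leq w_k\leq(x|n)\#$ by Lemmas~\ref{L:leaves}(b) and~\ref{L:words}(c), so $w_k$ extends $x|n$.

Conversely, suppose $w_k\to x$. As $M$ is compact, $p$ lies in $M$ and thus in some $d$-leaf $A$. For each $n$, almost all $w_k$ extend $x|(n+1)$ and hence lie strictly between $x|n$ and $(x|n)\#$. So almost all $p_k$ lie in $Q^+_{L_n}\cap Q^-_{U_n}$. Therefore $p$ is in neither of the open sets $Q^-_{L_n}$ and $Q^+_{U_n}$, and $L_n\leq A\leq U_n$. Since this holds for every $n$, the inequalities are strict.

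(b) For every finite word $w$, there is $n$ with $w<x|n$ or $(x|n)\#<w$. So infinitely many leaves lie between any head and any leaf meeting $Z^d_x$. Only finitely many leaves lie between a stripe and its head. Hence $Z^d_x$ meets no stripe.

Now let $A<A'$ be leaves meeting $Z^d_x$. Each is path-connected and free, so it suffices to join them by a path in $\neg\st^d$. Take a path in some $\bd$-leaf from the low to the high $d$-side. Consider its first visit to $k_{A'}$ and its last visit to $k_A$ before that. The part between these visits avoids $Q^-_A$ and $Q^+_{A'}$. An $\st^d$-point on this part would lie in $M$, in a leaf between $A$ and $A'$, and hence in $Z^d_x$. We have just excluded this.

(c) By Lemma~\ref{L:leaves}(a), choose $p_n\in H^1_{x|n}\cap H^2_{y|n}$. These points satisfy $[\rho^*]$, and some subsequence converges in $M$. By (a) and (b), the limit lies in $G_\rho\cap Z^1_x\cap Z^2_y$.

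(d) Such a point $p$ is interior to $Q$, so it is a limit of $[\rho^*]$-points $p_k\in M$. Their heads carry words $w_k\mathrel{\rho^*}v_k$. By (a), $w_k\to x$. In particular $|v_k|=|w_k|\to\infty$, so along a subsequence $v_k\to y$ for some $y\in\Sigma^\omega$. Then $x\mathrel{\rho^\omega}y$, and $p\in Z^2_y$ by (a).
\end{proof}

For each subformula $\psi$ of $\theta$, take variables $X^1_\psi$ and $X^2_\psi$. The last group of axioms is the following, for all subformulas of the indicated forms:
\begin{itemize}
\item[(L1)] $\hg(\neg\st^d,X^d_\psi)\to X^d_\psi$;
\item[(L2)] $G_{\mathrm{id}}$ implies each of $X^1_\theta$, \ $X^1_\psi\leftrightarrow X^2_\psi$, \ $\neg X^1_\bot$, \ and $X^1_{\psi\to\chi}\leftrightarrow(X^1_\psi\to X^1_\chi)$;
\item[(L3)] $G_\rho\wedge X^2_\psi\to X^1_{\langle\rho\rangle\psi}$;
\item[(L4)] $G_{\mathrm{id}}\wedge X^1_{\langle\rho\rangle\psi}\to\hg(\mm\wedge\fr^1,G_\rho\wedge X^2_\psi)$.
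\end{itemize}

\begin{proposition}\label{P:extract}
If $\phi_\theta$ is satisfiable in $\R^2$, then $\theta$ is solvable.
\end{proposition}
\begin{proof}
By (L1) and Lemma~\ref{L:limits}(b), $X^d_\psi$ has a constant truth value on $Z^d_x$. By Lemma~\ref{L:limits}(c), there is a point $p_x\in G_{\mathrm{id}}\cap Z^1_x\cap Z^2_x$, so by (L2) this value is the same for $d=1$ and $d=2$. Let $V(\psi)$ be the set of $x\in\Sigma^\omega$ for which it is true. By (L2), $V$ respects $\bot$ and $\to$, and $V(\theta)=\Sigma^\omega$. It remains to check that $V$ respects the modalities.

If $x\mathrel{\rho^\omega}y\in V(\psi)$, apply (L3) at the point given by Lemma~\ref{L:limits}(c) to obtain $x\in V(\langle\rho\rangle\psi)$. Conversely, let $x\in V(\langle\rho\rangle\psi)$. The path given by (L4) at $p_x$ stays in $M$ and in the $1$-leaf of $p_x$. So it ends at an $X^2_\psi$-point of $G_\rho\cap Z^1_x$. By Lemma~\ref{L:limits}(d), this point lies in $Z^2_y$ for some $y$ with $x\mathrel{\rho^\omega}y$, and then $y\in V(\psi)$.
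\end{proof}

\begin{proposition}\label{P:model}
If $\theta$ is solvable, then $\phi_\theta$ is satisfiable in $\R^2$.
\end{proposition}
\begin{proof}
\textbf{A pattern on $(0,1)$.}
Give $(0,\frac13)$ the color $\lo$ and $(\frac23,1)$ the color $\hi$, and put $I_\varepsilon:=[\frac13,\frac23]$. Given $I_w$, choose pairwise disjoint nondegenerate closed intervals in its interior, each at most half as long as $I_w$. From left to right, these are $J_w$ and then the $I_{wa}$ for $a\in\Delta$ in order. Cut $J_w$ into $|w|+2$ nondegenerate intervals, all of the form $[r,t)$ except for the last, which is closed. Color them by the letters of $\hd w\tl$, with counters $0,1,2,0,\dots$. All remaining points of $I_\varepsilon$ are free.

The intervals $J_w$ are ordered as their words are, and each is flanked by two free intervals. For $x\in\Sigma^\omega$, let $\iota(x)$ be the only point of $\bigcap_nI_{x|n}$. It is free, and it is approached by the $J_{x|n}$ from the left and by the $J_{(x|n)\#}$ from the right. Using a solution of $\theta$, label $\iota(x)$ by the subformulas true at $x$. No other point has labels.

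\Step{The model.}
On the second axis, put the pattern on $(0,1)$ and the color $\co$ elsewhere. On the first axis, put the color $\co$ on $\mathcal C+\mathbb Z$, where $\mathcal C$ is the Cantor set, and an increasing affine copy of the pattern on each gap of this set. Let $c^d$ hold where the $d$-th coordinate has color $c$, and $X^d_\psi$ where it has label $\psi$. Put
\[
e:=\mathcal C\times\{\tfrac12\},\qquad e':=\mathbb Q\times\R,\qquad u:=\R\times(\tfrac12,\infty).
\]
Where both coordinates have stripe colors, with suffixes $\alpha$ and $\beta$, let $\mathrm{state}(\alpha,\beta)$ hold. Elsewhere let $s_0$ hold.

\Step{The axioms.}
Axioms (R0), (R4), (R5), (R7) and (W3) are immediate. Horizontal or vertical segments witness (R1), (R3), (R6), (W2) and (W5). They also witness (W6), since the heads preceding a given head in a pattern carry smaller words. A straight segment witnesses (R2). For (W1), move the $d$-th coordinate to an end of its current interval, and then slightly beyond. For (W4), move every coordinate whose letter is not $\tl$ linearly to the right end of its interval.

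To check the last group, work in one copy of the pattern and consider a point of $G_\rho$. It is a limit of points in sets $J_{w_k}\times J_{v_k}$ with $w_k\mathrel{\rho^*}v_k$. Its coordinates are free and each $J_w$ is closed, so $|w_k|\to\infty$. Along a subsequence, $w_k\to x$ and $v_k\to y$ with $x\mathrel{\rho^\omega}y$, and the point is $\langle\iota(x),\iota(y)\rangle$. Conversely, every such pair lies in $G_\rho$. This gives (L2) and (L3), and a vertical segment witnesses (L4). Finally, stripes approach $\iota(x)$ from both sides. So a path in $\neg\st^d$ that ends at an $X^d_\psi$-point has a constant $d$-th coordinate, which gives (L1).
\end{proof}

Combining Sections~\ref{S:problem}--\ref{S:limits}, we obtain the main result.

\begin{theorem}\label{T:plane}
The logics $\Log_c(\R^2)$ and $\Log(\R^2)$ are $\Pi^2_1$-complete.
\end{theorem}
\begin{proof}
The formula $\phi_\theta\in\Lang_c$ is computable from $\Sigma$ and $\theta$. By Lemma~\ref{L:solvable} and Propositions~\ref{P:extract} and~\ref{P:model}, satisfiability in $\R^2$ is $\Sigma^2_1$-hard for both languages.

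For the upper bound, a formula is satisfiable iff one can assign subsets of $\R^2$ to its subformulas so that the semantic clauses hold and the formula itself receives a nonempty set. The assignment is coded by one subset of $\mathcal P(\omega)$. The clauses quantify only over points, balls and paths, which are coded by subsets of $\omega$. So satisfiability is $\Sigma^2_1$.
\end{proof}

\begin{corollary}
The logic $\Log_c(\R^2)$ is not definable in second-order arithmetic; in particular, it is neither decidable nor recursively axiomatizable. There is an $\Lang_c$-formula that, provably in $\mathsf{ZFC}$, is valid in $\R^2$ iff the continuum hypothesis fails.
\end{corollary}
\begin{proof}
The first claim follows from $\Pi^2_1$-hardness. The continuum hypothesis holds iff $\mathcal P(\omega)$ has a linear order in which every element has countably many predecessors. This is a $\Sigma^2_1$ sentence. Take $\neg\phi_\theta$ for the corresponding $\theta$.
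\end{proof}

\section{Other Dimensions}\label{S:dimensions}

In this section, we determine the dimensions in which $\Log(\R^n)$ is recursively axiomatizable. The line reduces to a known result.

\begin{proposition}\label{P:line}
The logic $\Log(\R)$ is decidable.
\end{proposition}
\begin{proof}
Let $\mathsf U(\phi,\psi)$ hold at $x$ iff some $y>x$ satisfies $\psi$ and $(x,y)\subseteq\phi$, and let $\mathsf S$ be its mirror image. On $\R$, the formula $\Box\phi$ is equivalent to $\mathsf U(\phi,\top)\wedge\mathsf S(\phi,\top)$. By the intermediate value theorem, $\gamma(\phi,\psi)$ is equivalent to
\[
\mathsf U(\phi,\psi)\vee\mathsf S(\phi,\psi)\vee\big(\psi\wedge(\phi\vee\mathsf U(\phi,\top)\vee\mathsf S(\phi,\top))\big).
\]
Validity of formulas with $\mathsf U$ and $\mathsf S$ over $\R$ is decidable~\cite{BG85}.
\end{proof}

For $n\geq3$ we cannot force a rectangle, but the derivative lets us force an isolated point. We surround this point by two families of shells and compare the words they spell along two curves. The encoding follows Harel's recurring computations~\cite{Harel86} and Finkel's use of them for the infinite Post correspondence problem~\cite{Finkel12}. It is adapted to words that are determined only up to a tail. The notation below is independent of Sections~\ref{S:rectangle}--\ref{S:limits}.

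\textbf{A machine.}
Whether a primitive recursive tree $T\subseteq\omega^{<\omega}$ has an infinite branch is a $\Sigma^1_1$-complete problem~\cite{Rogers}. Given $T$, build a nondeterministic one-tape Turing machine that acts as follows from a distinguished state $q_*$. It reads to the right the code of a finite sequence, halting if it finds none. It appends a guessed number to the sequence and tests whether the result is in $T$, overwriting cells further to the right as workspace. If so, it returns to the start of the code and enters $q_*$; it enters $q_*$ in no other way.

A \emph{configuration} is any finite word of tape symbols with one state symbol inserted before the scanned cell. Write $c\vdash c'$ if $c'$ results from $c$ by one step followed by appending a blank, so that $|c'|=|c|+1$. The behavior from $q_*$ does not depend on the initial contents of the workspace. Hence:
\begin{itemize}
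\item[($*$)] $T$ has an infinite branch iff $q_*$ occurs infinitely often in some sequence $c_0\vdash c_1\vdash\cdots$, where $c_0$ is arbitrary.
\end{itemize}

\textbf{Two automata.}
We use two finite automata with two one-way tapes, over the alphabet of configurations extended by a separator $\$$. The automaton $\mathcal A_1$ moves both heads at every step and checks that the scanned letters agree. The automaton $\mathcal A_2$ works in rounds. In each round it reads $\$c$ on tape~1 and $\$c'$ on tape~2, and checks that $c$ is a configuration and $c\vdash c'$. It moves both heads at every step, except that head~1 rests once per round.

A \emph{situation} of either automaton consists of a state and, for each tape $d$, a scanned letter $a^d$ and a head position $i^d\in\mathbb Z/3$. Write $s\rightsquigarrow s'$ if $s'$ can follow $s$ in one step.

\textbf{The formula.}
Take variables $z$, $b$, $v^d_i$ and $u^d_{a,i}$ for $d\in\{1,2\}$, letters $a$ and $i\in\mathbb Z/3$, and one variable for each situation of each automaton. Put $u^d_i:=\bigvee_au^d_{a,i}$, and $U_s:=u^1_{a^1,i^1}\wedge u^2_{a^2,i^2}$ for a situation $s$. Let $\psi_T$ say that $z$ holds and that the following hold everywhere:
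\begin{itemize}
\item[(H1)] $\Box\neg z$;
\item[(H2)] $u^d_{a,i}\to\Boxc u^d_{a,i}$, \ $\neg z\leftrightarrow\bigvee_iu^d_i$, \ $\neg\bigwedge_iu^d_i$, \ and $\neg(u^d_{a,i}\wedge u^d_{a',i})$ for $a\neq a'$;
\item[(H3)] $\neg z\wedge\Cl u^d_i\to\Boxc v^d_i$ \ and \ $z\to\neg\gamma(v^d_i,\top)$;
\item[(H4)] $z\to\neg\gamma\big(\bigvee_i\bigvee_{a\neq q_*}u^1_{a,i},\top\big)$;
\item[(H5)] $s\to\hg\big(U_s,\bigvee\{s':s\rightsquigarrow s'\}\big)$ \ and \ $s\wedge\neg b\to\hg\big(U_s,\bigvee\{s':s'\rightsquigarrow s\}\big)$;
\item[(H6)] $z\to\Boxc\neg b\wedge\Cl\bigvee\{s:s\text{ is a situation of }\mathcal A_j\}$ for $j=1,2$.
\end{itemize}

\begin{lemma}\label{L:highModel}
If $T$ has an infinite branch and $n\geq3$, then $\psi_T$ is satisfiable in $\R^n$.
\end{lemma}
\begin{proof}
Take a sequence as in ($*$), write $\$c_0\$c_1\cdots$ as $w_0w_1\cdots$, and put $w_j:=\$$ for $j<0$. Put this word on both tapes. Run $\mathcal A_1$ with both heads starting at position $0$, and run $\mathcal A_2$ with its heads starting at the separators before $c_0$ and $c_1$. Let $g_d(k)$ be the position of head $d$ of $\mathcal A_2$ at step $k$. Extend $g_d$ linearly between consecutive integers, and as a constant to negative arguments. It is $1$-Lipschitz and tends to infinity.

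For $x\neq0$, put
\[
r(x):=-\log|x|,\qquad t(x):=\tfrac12\big(1+x_1/|x|\big),\qquad h_d(x):=(1-t(x))\,r(x)+t(x)\,g_d(r(x)).
\]
Each $h_d$ is continuous and tends to infinity as $x\to0$. Define $z:=\{0\}$ and $b:=\{x\neq0:r(x)<\frac23\}$. Let $u^d_{a,i}$ hold at $x\neq 0$ iff $|h_d(x)-j|<\frac23$ for some integer $j\equiv i$ with $w_j=a$. Let $v^d_i$ hold at $x\neq0$ iff $|h_d(x)-j|<1$ for some integer $j\equiv i$. Let the situation of $\mathcal A_1$ at step $k$ hold on the segment $|r-k|<\frac23$ of the negative $x_1$-axis. Do the same for $\mathcal A_2$ on the positive $x_1$-axis.

Each of these segments lies in $U_s$ for its situation $s$, and consecutive segments overlap. This gives (H5). Along a path tending to $0$, each $h_d$ takes all large integer values. This gives (H4) and the second part of (H3). The other axioms are immediate.
\end{proof}

\begin{lemma}\label{L:highExtract}
If $\psi_T$ is satisfiable in $\R^n$ with $n\geq3$, then $T$ has an infinite branch.
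\end{lemma}
\begin{proof}
Let $\psi_T$ hold at $o$, and let $B_r$ be the closed ball of radius $r$ around $o$. By (H1) and (H6), we may consider only radii so small that $B_r\setminus\{o\}$ has no $z$-points and no $b$-points. By (H1), the set $z$ is closed and discrete. As $n\geq 3$, its complement $Y$ is simply connected.

Let $N^d$ be the graph whose vertices are the components of the sets $u^d_{a,i}$, two vertices being adjacent if they intersect. Each vertex has a \emph{letter} $a$ and a \emph{counter} $i$. By (H2), the vertices form an open cover of $Y$ by path-connected sets, no three of which share a point. A partition of unity maps $Y$ to the nerve $N^d$ of this cover and induces a surjection of fundamental groups. So $N^d$ is a tree. The vertices that meet a given connected subset of $Y$ form a subtree.

\Step{Claim 1.} \emph{For each $r$ there is $r'\in(0,r)$ such that no vertex meets both $\partial B_r$ and $B_{r'}$.}

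Otherwise, for some $d$ and $i$, there are paths in $u^d_i\cap B_r$ from $\partial B_r$ to points arbitrarily close to $o$. For each $k\geq 0$, consider the compact set of $\Cl u^d_i$-points $x$ with $2^{-k-1}r\leq|x-o|\leq2^{-k}r$. By (H3), it is covered by finitely many open balls that are centered in it, lie in $v^d_i$, and have radius below $2^{-k-2}r$. The intersection graph of all these balls is locally finite. Finitely many of them meet $\partial B_r$, and infinitely many are connected to those. By K\"onig's lemma, there is an infinite sequence of distinct balls in which consecutive ones intersect. The polygonal line through their centers lies in $v^d_i$ and converges to $o$, contrary to (H3). This proves the claim. Since vertices are connected, it follows that each vertex misses some ball around $o$.

\Step{Claim 2.} \emph{For each automaton, the paths given by \textup{(H5)} can be concatenated into a curve converging to $o$, using only forward steps or only backward steps.}

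Fix $r$ and $r'$ as in Claim~1. By (H6), some $p_0\in B_{r'}$ satisfies a situation $s_0$ of the automaton. For $k=0,1,\dots$, use (H5) to choose a path in $U_{s_k}$ from $p_k$ to an $s_{k+1}$-point $p_{k+1}$, where $s_k\rightsquigarrow s_{k+1}$. Stop as soon as a path meets $\partial B_r$. Do the same backwards for $k=0,-1,\dots$, with paths in $U_{s_k}$ from $p_k$ to $p_{k-1}$, where $s_{k-1}\rightsquigarrow s_k$.

Let $V^d_k$ be the vertex containing $p_k$ whose letter and counter are those of $s_k$ on tape $d$. It contains the chosen paths that start at $p_k$. If head $d$ rests between $s_k$ and $s_{k+1}$, then $V^d_{k+1}=V^d_k$. Otherwise these vertices are adjacent and the counter increases by one. So the walk never backtracks, and apart from repetitions it is a simple path in the tree $N^d$. In $N^2$ there are no repetitions.

If both processes stopped, then $V^2_k$ and $V^2_l$ would meet $\partial B_r$ for some $l\leq0\leq k$. Then so would $V^2_0$, because the vertices meeting $\partial B_r$ form a subtree. This contradicts Claim~1. So one process continues forever and yields a curve in $B_r\setminus\{o\}$. A compact subset of $B_r\setminus\{o\}$ is covered by finitely many vertices of $N^2$, each of which meets at most three of the $V^2_k$. Hence the curve eventually leaves every such subset, and so it converges to $o$. This proves the claim.

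\Step{Comparing the curves.}
Fix such a curve for each automaton. Every vertex misses a ball around $o$, so each curve determines an infinite ray in each tree $N^d$. The two rays in $N^d$ have a common tail. Indeed, otherwise some vertex $V$ separates a tail of one from a tail of the other. A small punctured ball around $o$ misses $V$ and meets vertices of both tails. This is impossible, as the vertices meeting it form a subtree.

Along the common tail, the counters increase towards $o$ for a forward curve and decrease for a backward curve. So the two curves have the same direction. Let $w^d$ be the word of letters along the common tail in $N^d$, read in the direction of increasing counters; it is infinite to the right or to the left. By (H4), $q_*$ occurs infinitely often in $w^1$. A round of $\mathcal A_2$ reads at most one state symbol on tape~1, so the curve of $\mathcal A_2$ goes through infinitely many rounds.

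Thus, apart from a finite piece, the separators cut $w^d$ into configurations $c^d_0,c^d_1,\dots$, which we number towards $o$. The curves of $\mathcal A_2$ and $\mathcal A_1$ give integers $k$ and $l$ such that $c^1_j\vdash c^2_{j+k}$ and $c^2_j=c^1_{j+l}$ for all large $j$. With $m:=k+l$, we get $c^1_j\vdash c^1_{j+m}$, and hence $|c^1_{j+m}|=|c^1_j|+1$, for all large $j$. This rules out $m=0$. It also rules out $m<0$, as lengths cannot decrease forever. So $m>0$. Some residue class modulo $m$ contains infinitely many $j$ for which $q_*$ occurs in $c^1_j$, and ($*$) gives an infinite branch.
\end{proof}

\begin{theorem}\label{T:dimensions}
The logic $\Log(\R^n)$ is decidable for $n=1$ and $\Pi^1_1$-hard for all $n\geq2$. Hence it is recursively axiomatizable iff $n=1$.
\end{theorem}
\begin{proof}
Apply Proposition~\ref{P:line} for $n=1$, Theorem~\ref{T:plane} for $n=2$, and Lemmas~\ref{L:highModel} and~\ref{L:highExtract} for $n\geq3$.
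\end{proof}

\section{Final Remarks}

We have determined the complexity of the logic of the plane in both languages of~\cite{GF26}, but in higher dimensions our lower bound needs the Cantor derivative. It is used only in (H1). For $n=2$ we could do without it because of the Jordan curve theorem, and we do not know whether $\Log_c(\R^n)$ is recursively axiomatizable for $n\geq3$. The exact complexity of $\Log(\R^n)$ for $n\geq3$ also remains open; it lies between $\Pi^1_1$ and $\Pi^2_1$, since the upper bound in Theorem~\ref{T:plane} works in any dimension. Finally, both Lemma~\ref{L:rectangle} and the formulas $G_\rho$ use interior or closure, so our argument does not cover the logic of the plane in the language with $\gamma$ alone.

\end{document}
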